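\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\V}{\mathcal{V}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ev}[1]{\langle #1 \rangle}

\title{A Direct Completeness Proof for Predicate Abstraction\\ with Indexed Predicates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lahiri and Bryant showed that predicate abstraction with indexed predicates
verifies exactly the properties that have a universally quantified induction
proof over the given predicates. We derive this theorem from the definitions
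with one observation: a step of the reachability analysis does not change the
family of induction hypotheses consistent with the states found so far. Both
directions follow at once. The proof needs no Galois connection, monotonicity
lemma, or fixed-point theorem. It also applies when quantifiers are handled by
instantiation, where it characterizes exactly what the analysis can verify.
\end{abstract}

\section{Introduction}

Predicate abstraction, due to Graf and Sa\"{\i}di~\cite{gs97}, searches for an
invariant of an infinite-state system among the Boolean combinations of finitely
many predicates. Systems with unbounded arrays or unboundedly many processes call
for quantified invariants. Flanagan and Qadeer~\cite{fq02} and Lahiri and
Bryant~\cite{lb04} obtain these by letting the predicates mention {\em index}
variables, which are universally quantified outside the whole Boolean combination.

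The main theorem of Lahiri and Bryant~\cite[Theorem~7.8]{lb04} determines the
power of this method. The abstract reachability analysis verifies a property if
and only if some strengthening of it, built from the same predicates, is
inductive. The proofs we know of establish two facts separately: the analysis ends
at an inductive invariant, and its result lies below every other one. They rely on
a Galois connection between concrete and abstract state sets and on the
monotonicity of the resulting abstract next-state function.

In this paper we prove the theorem by following the induction hypotheses through
the analysis. At step $i$, consider all hypotheses that would prove the property
and that admit every abstract state found so far. This family does not depend on
$i$. At the first step it consists of all induction proofs of the property. At the
last step it is nonempty exactly when the analysis succeeds. The complete argument
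is equivalence~(\ref{eq:dict}) together with the three steps in the proof of
Theorem~\ref{thm:main}. Soundness and the existence of a strongest invariant
follow from it.

We then apply the same steps to the analysis based on quantifier instantiation.
For that analysis Lahiri and Bryant observe that the Galois connection can fail,
and they prove soundness only. Finally, we show that the theorem contains the
least fixed-point principle for finite power sets, so the one inductive step left
in our proof belongs to the statement itself.

\subsection{Related Work}

The original proof~\cite{lb04} combines two lemmas, one for each direction
(Lemmas~7.6 and~7.7 there). These draw on a Galois connection theorem, on
monotonicity of abstraction and concretization, and on two propositions relating
formulas to state sets.

In abstract interpretation~\cite{cc77,cc79}, the theorem is a case of fixed-point
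induction~\cite{park69,tarski55} for the best abstract transformer.
Ranzato~\cite[Lemma~3.2]{ranzato20} gives a general statement of this kind for
Galois insertions. To apply it here, one verifies the Galois connection, allows
for a concretization function that is not injective, and identifies the limit of
the iteration with a least fixed point. All of this is routine.

The shortest earlier argument we know is the standard one for computing best
inductive invariants (see Thakur et al.~\cite{tllr13}), written out in one
paragraph by Zuo, Yao, and Ren~\cite[Theorem~3.3]{zyr26}. It shows that every
iterate lies below every inductive element, and then that the last iterate is
inductive. It takes two facts as given: the best transformer is monotone, and an
element is preserved by the concrete system exactly when the transformer maps it
below itself. A self-contained version must construct the transformer, check both
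facts, and derive the two directions of the theorem. Our proof never forms the
transformer. In place of the two facts it uses only the definition of a union and
transitivity of inclusion, and in place of the two directions it has one equality.
The gain over this argument is in prerequisites and in the number of steps, and it
is modest, since the argument is already short.

The underlying idea is not new. It is the usual reason that unit propagation
decides propositional Horn formulas~\cite{dg84}: a propagation step preserves the
set of models, and propagation stops at a model or at a conflict. The Houdini
algorithm~\cite{fl01,fjl01} is justified in a similar way. Our contribution is to
read the definitions of~\cite{lb04} directly in these terms, with abstract states
as the propositional variables. We use none of the cited results in our proofs.
Checking and synthesizing invariants under bounded instantiation have been studied
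by Feldman et al.~\cite{feldman17} and Neider et al.~\cite{neider17};
Section~\ref{sec:inst} is in the same spirit.

\section{Notation}

We follow the notation of~\cite{lb04}. For a set of symbols $\A$, the set of its
interpretations is $\Sigma_{\A}$. Interpretations $\sigma$ and $\tau$ of disjoint
symbol sets combine into $\sigma\cdot\tau$. The value of an expression $e$ under
$\sigma$ is $\ev{e}_{\sigma}$. If $\pi$ assigns an expression to each symbol of
$\A$, then $\ev{\pi}_{\sigma}\in\Sigma_{\A}$ collects their values, and
$e[\pi/\A]$ is the result of substituting them simultaneously into $e$.

Substituting expressions for symbols has the same effect on the value of $e$ as
interpreting those symbols by the values of the expressions. This is immediate
when $e$ is a symbol, and it extends to all $e$ because the value of a compound
expression is determined by the values of its parts. Expressions may be taken from
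the logic CLU used in~\cite{lb04}, or from any other logic with this property and
with the Boolean connectives.

\section{System Model}

A system has state symbols $\V$, input symbols $\I$, and initial-state symbols
$\J$. Each state symbol has an initial expression over $\J$ and a next-state
expression over $\V\cup\I$. We call these two collections $q^0$ and $\delta$. A
{\em concrete state} is an element of $\Sigma_{\V}$. The initial states form the
set $Q^0_C\doteq\{\ev{q^0}_{\sigma}\mid\sigma\in\Sigma_{\J}\}$, and we write
$s\to t$ when $t=\ev{\delta}_{s\cdot\sigma}$ for some $\sigma\in\Sigma_{\I}$. A
state is {\em reachable} if finitely many transitions lead to it from $Q^0_C$.

For illustration we borrow the running example of~\cite{lb04}. Its state is one
function $\mathtt{F}$ on the integers, initially the identity. A transition reads
an input $\mathtt{i}$ and overwrites $\mathtt{F}(\mathtt{i})$ with
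$\mathtt{F}(\mathtt{i}+1)$.

\section{Predicate Abstraction with Indexed Predicates}

Fix a set $\X$ of index symbols and a finite set $\Pp$ of Boolean predicate
symbols. Each $\mathtt{p}\in\Pp$ names a formula $\phi_{\mathtt{p}}$ over
$\V\cup\X$. An {\em abstract state} is an element of the finite set
$\Sigma_{\Pp}$. A concrete state $s$ displays one abstract state for each choice
of the indices, and we collect them in
\[
\alpha(s)\;\doteq\;\{\ev{\phi}_{s\cdot\sigma}\mid\sigma\in\Sigma_{\X}\}.
\]

For a Boolean formula $\chi$ over $\Pp$, let $\ev{\chi}$ be the set of abstract
states satisfying it, and let $\chi^*\doteq\chi[\phi/\Pp]$. The formula $\chi^*$
is true under $s\cdot\sigma$ exactly when
$\ev{\phi}_{s\cdot\sigma}\in\ev{\chi}$. Letting $\sigma$ range over $\Sigma_{\X}$
gives
\begin{equation}
s\text{ satisfies }\forall\X\chi^*
\quad\Longleftrightarrow\quad
\alpha(s)\subseteq\ev{\chi}.
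\label{eq:dict}
\end{equation}

In the example, take $\phi_{\mathtt{p}}\doteq\mathtt{F}(\mathtt{x})\ge 0$ and
$\phi_{\mathtt{q}}\doteq\mathtt{x}\ge 0$. Listing the value of $\mathtt{p}$ first,
the identity function displays the abstract states TT and FF.

\section{Reachability Analysis}

The analysis starts from the abstract states displayed by initial states. On each
step it concretizes the current set $A$ to $\{s\mid\alpha(s)\subseteq A\}$, takes
successors, and adds the abstract states they display. Written out, this is
\begin{align}
R_A^0 &\;\doteq\; \bigcup\,\{\alpha(s)\mid s\in Q^0_C\},
\label{eq:init}\\
R_A^{i+1} &\;\doteq\; R_A^i\;\cup\;
\bigcup\,\{\alpha(t)\mid s\to t\text{ for some $s$ with }\alpha(s)\subseteq R_A^i\}.
\label{eq:step}
\end{align}
These sets increase within a finite set, so $R_A^{n+1}=R_A^n$ for some $n$. The
set of {\em reachable abstract states} is $R_A\doteq R_A^n$.

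In the example, $R_A^0=\{\mathrm{TT},\mathrm{FF}\}$. Applying input $-1$ to the
identity function adds TF. No step adds FT, because a function that is nonnegative
on nonnegative arguments remains so after a transition. Hence
$R_A=R_A^1=\{\mathrm{TT},\mathrm{FF},\mathrm{TF}\}$.

\section{Verifying Safety Properties}

Let $\psi$ be a Boolean formula over $\Pp$. It {\em holds for the abstract system}
if $R_A\subseteq\ev{\psi}$. The property $\forall\X\psi^*$ {\em holds for the
concrete system} if every reachable state satisfies it. A property is {\em
inductive} if
\begin{enumerate}
\item every initial state satisfies it, and
\item whenever $s$ satisfies it and $s\to t$, the state $t$ satisfies it.
\end{enumerate}
We say that $\forall\X\psi^*$ {\em has an induction proof over $\phi$} if
$\forall\X\chi^*$ is inductive for some Boolean formula $\chi$ over $\Pp$ with
$\chi\Rightarrow\psi$.

\begin{theorem}[Lahiri and Bryant]
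\label{thm:main}
The formula $\psi$ holds for the abstract system if and only if $\forall\X\psi^*$
has an induction proof over $\phi$.
\end{theorem}

\begin{proof}
Call a set $A$ of abstract states {\em closed} if $\alpha(s)\subseteq A$ and
$s\to t$ imply $\alpha(t)\subseteq A$. Let
\[
H_i\;\doteq\;\{A\text{ closed}\mid R_A^i\subseteq A\subseteq\ev{\psi}\}.
\]
\begin{enumerate}
\item {\em $H_0$ is nonempty exactly when there is an induction proof.}
By (\ref{eq:dict}) and (\ref{eq:init}), the two conditions for $\forall\X\chi^*$
to be inductive say that $\ev{\chi}$ contains $R_A^0$ and is closed. Every set of
abstract states is $\ev{\chi}$ for some disjunction of minterms $\chi$.

\item {\em $H_i=H_{i+1}$.}
A closed set that contains $R_A^i$ contains each $\alpha(t)$ added in
(\ref{eq:step}). So it contains $R_A^i$ if and only if it contains $R_A^{i+1}$.

\item {\em $H_n$ is nonempty exactly when $R_A\subseteq\ev{\psi}$.}
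The equation $R_A^{n+1}=R_A^n$ says that $R_A$ is closed. So $H_n$ contains $R_A$
if $R_A\subseteq\ev{\psi}$, and it is empty otherwise.\qedhere
\end{enumerate}
\end{proof}

In the example, for $\psi\doteq(\mathtt{q}\Rightarrow\mathtt{p})$ every $H_i$ has
the single member $\{\mathrm{TT},\mathrm{FF},\mathrm{TF}\}$. This gives the
invariant $\forall\mathtt{x}:\mathtt{x}\ge0\Rightarrow\mathtt{F}(\mathtt{x})\ge0$.
For $\psi\doteq(\mathtt{p}\Leftrightarrow\mathtt{q})$, the discovery of TF shows
that $H_1$ is empty, so $H_0$ was empty already.

The soundness theorem and the strongest-invariant result of~\cite{lb04}
(Theorem~7.4 and Corollary~7.9 there) come from the same equality $H_0=H_n$. Let
$\rho$ be a formula with $\ev{\rho}=R_A$.

\begin{corollary}
\label{cor:strongest}
The property $\forall\X\rho^*$ is inductive and implies every inductive property
of the form $\forall\X\chi^*$. If $\psi$ holds for the abstract system, then
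$\forall\X\psi^*$ holds for the concrete system.
\end{corollary}

\begin{proof}
Apply the proof above to the formula $\mathbf{true}$. Then $H_0$ consists of the
sets $\ev{\chi}$ with $\forall\X\chi^*$ inductive, and $R_A$ is the least member of
$H_n=H_0$. With (\ref{eq:dict}), this gives the first claim. An inductive property
holds along every execution, so each reachable $s$ has $\alpha(s)\subseteq R_A$.
The second claim now follows from (\ref{eq:dict}).
\end{proof}

\begin{remark}
As in~\cite{lb04}, the implication $\chi\Rightarrow\psi$ is propositional. The
theorem remains true if we require only that $\forall\X\chi^*$ imply
$\forall\X\psi^*$ on concrete states. Indeed, $R_A$ is a union of sets
$\alpha(t)$. If $\forall\X\chi^*$ is inductive, each of these lies in
$R_A\subseteq\ev{\chi}$. By (\ref{eq:dict}), $t$ satisfies $\forall\X\chi^*$, hence
$\forall\X\psi^*$, and so $\alpha(t)\subseteq\ev{\psi}$.
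\end{remark}

\section{Quantifier Instantiation}
\label{sec:inst}

The test $\alpha(s)\subseteq R_A^i$ involves a universal quantifier, and step
(\ref{eq:step}) need not be computable. Lahiri and Bryant therefore also consider
an analysis that tests only chosen instances. Let $\Pi$ be a set of substitutions,
each replacing the index symbols by expressions over $\V\cup\X\cup\I$. For an
interpretation $w$ of $\V\cup\X\cup\I$, define
\[
B_w\doteq\{\ev{\phi[\pi/\X]}_w\mid\pi\in\Pi\},
\qquad
c_w\doteq\ev{\phi[\delta/\V]}_w .
\]
Thus $B_w$ holds the abstract states seen at the chosen instances, and $c_w$ is
the abstract state seen after the transition. Their iteration is
\begin{equation}
R_\Pi^0\doteq R_A^0,
\qquad
R_\Pi^{i+1}\doteq R_\Pi^i\cup\{c_w\mid B_w\subseteq R_\Pi^i\}.
\label{eq:inst}
\end{equation}
It stabilizes at a set $R_\Pi$.

Call $\chi$ {\em $\Pi$-inductive} if $\forall\X\chi^*$ holds in every initial
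state and
\begin{equation}
\Big(\bigwedge_{\pi\in\Pi}\chi^*[\pi/\X]\Big)\;\Rightarrow\;\chi^*[\delta/\V]
\label{eq:vc}
\end{equation}
is true under every $w$. This is the usual induction step, with the hypothesis
available only at the instances in $\Pi$.

\begin{theorem}
\label{thm:inst}
We have $R_\Pi\subseteq\ev{\psi}$ if and only if $\chi\Rightarrow\psi$ for some
$\Pi$-inductive $\chi$. In that case $\forall\X\psi^*$ holds for the concrete
system.
\end{theorem}

\begin{proof}
Now call $A$ closed if $B_w\subseteq A$ implies $c_w\in A$ for every $w$, and
define $H_i$ using $R_\Pi^i$. Formula (\ref{eq:vc}) is true under every $w$ exactly
when $\ev{\chi}$ is closed, so $H_0$ consists of the sets $\ev{\chi}$ with $\chi$
$\Pi$-inductive and $\chi\Rightarrow\psi$. By (\ref{eq:inst}), a closed set
contains $R_\Pi^i$ if and only if it contains $R_\Pi^{i+1}$, and $R_\Pi$ is closed.
These are the three steps of Theorem~\ref{thm:main}, and they give the equivalence.

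For the last claim, let $\chi$ be $\Pi$-inductive, let
$\alpha(s)\subseteq\ev{\chi}$, and let $t=\ev{\delta}_{s\cdot\tau}$ with
$\tau\in\Sigma_{\I}$. Each element of $\alpha(t)$ is $c_w$ for some
$w=s\cdot\sigma\cdot\tau$ with $\sigma\in\Sigma_{\X}$. Since
$B_w\subseteq\alpha(s)\subseteq\ev{\chi}$, we get $c_w\in\ev{\chi}$. By
(\ref{eq:dict}), $\forall\X\chi^*$ is inductive. It therefore holds in every
reachable state, and so does $\forall\X\psi^*$.
\end{proof}

The last claim is Theorem~8.4 of~\cite{lb04}. The equivalence adds that the
analysis fails only when no strengthening of $\psi$ over the given predicates
passes the induction check with the given instances.

\section{Application to Fixed Points}

Our proof retains one induction, the passage from $H_0$ to $H_n$. The next result
shows that the fact established by this induction is part of the theorem.

\begin{proposition}
\label{prop:encode}
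Let $f$ be a monotone function on the subsets of $U=\{1,\dots,m\}$, and let
$S\subseteq U$. There are a CLU system, predicates $\phi$, and a formula $\psi$ for
which Theorem~\ref{thm:main} states that
\[
\bigcup_i f^i(\emptyset)\subseteq S
\quad\Longleftrightarrow\quad
f(T)\subseteq T\text{ for some }T\subseteq S.
\]
\end{proposition}

\begin{proof}
Use Boolean state symbols $\mathtt{b}_1,\dots,\mathtt{b}_m$, so that a state is a
subset $T$ of $U$. Start in $\emptyset$, and choose Boolean next-state expressions
whose only transitions are $T\to f(T)$. Take integer index symbols $\mathtt{x}$
and $\mathtt{y}$ and predicates
$\phi_u\doteq\mathtt{b}_u\wedge(\mathtt{x}=\mathtt{y}+u)$ for $u\in U$. Let $e_0$
be the abstract state with all predicates false, and $e_u$ the one with only
predicate $u$ true. Then $\alpha(T)=\{e_0\}\cup\{e_u\mid u\in T\}$, and so
$\alpha(T')\subseteq\alpha(T)$ exactly when $T'\subseteq T$.

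Since $f$ is monotone, the sets $f^i(\emptyset)$ increase, and (\ref{eq:step})
gives $R_A^i=\alpha(f^i(\emptyset))$. Choose $\psi$ with $\ev{\psi}=\alpha(S)$.
The left side then says that $\psi$ holds for the abstract system. The sets
between $R_A^0$ and $\ev{\psi}$ are the $\alpha(T)$ with $T\subseteq S$. Such a set
is closed when $f(T')\subseteq T$ for all $T'\subseteq T$, that is, when
$f(T)\subseteq T$. The right side therefore says that there is an induction proof.
\end{proof}

This is not a lower bound on the length of a proof. It shows that any proof of
Theorem~\ref{thm:main} also establishes the least fixed-point principle for finite
power sets. Apart from that principle, which is steps 2 and 3, our proof contains
only the translation between formulas and sets in (\ref{eq:dict}) and step 1.

\end{document}
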